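\documentclass[letterpaper,11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}

\title{An Elementary Proof of the Hardness of\\
Vertex Deletion and Project Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Unique Games Conjecture, Svensson proved that Feedback Vertex Set and
DAG Vertex Deletion are hard to approximate within any constant, even when
nearly all vertices can be divided among $k$ nearly disjoint solutions. We give
a short proof of his theorem at full strength. One construction handles both
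problems, and its analysis needs only the central limit theorem and the
Poincar\'e inequality on a cube. It uses no Fourier analysis, invariance
principle or ``It Ain't Over Till It's Over'' theorem.

The reduction can start from ordinary Label Cover, so the conjecture is not
needed either. It adapts OpenAI's recent construction for Vertex Cover, and
replaces the central step of that analysis by a pointwise estimate. Hardness
of the deadline version of the Discrete Time-Cost Tradeoff problem follows as
before.
\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex deletion problem asks for the fewest vertices whose removal destroys
every copy of some unwanted structure. We consider two such problems on
directed graphs. In \emph{Feedback Vertex Set (FVS)} the unwanted structures
are the cycles. In \emph{DAG Vertex Deletion (DVD)} the graph is acyclic, an
integer $k$ is given, and they are the paths of length\footnote{The length of a
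path or cycle is its number of vertices.}~$k$.

FVS can be approximated within $O(\log n\log\log n)$~\cite{Sey95,ENSS98}. DVD,
studied by Paik, Reddy and Sahni~\cite{PRS94}, can be approximated within $k$
by deleting a maximal family of disjoint paths of length $k$. Much of the
interest in DVD comes from project scheduling. It reduces to the
\emph{Deadline problem}, in which one pays to speed up activities so that a
project ends on time.

Guruswami et al.~\cite{GHMRC11} ruled out constant factors for FVS under the
Unique Games Conjecture (UGC) of Khot~\cite{Khot02}. Svensson~\cite{Sve13}
proved a more structured result under the same assumption, and extended it to
DVD. Following Bansal and Khot~\cite{BK09}, his proof rests on a version of the
``It Ain't Over Till It's Over'' theorem~\cite{MOO10} for several functions.
Guruswami and Lee~\cite{GL16} gave a simpler proof for FVS, which uses an
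invariance principle and also finds short cycles in the soundness case.
Recent preprints of OpenAI prove the UGC~\cite{OAI-UG}, which makes all these
results unconditional. They also give direct reductions for Vertex
Cover~\cite{OAI-VC} and for constant-factor hardness of FVS~\cite{OAI-FVS}. The
latter combines the $2$-to-$1$ Games Theorem, Friedgut's junta theorem and
Ramsey's theorem.

Our contribution is an elementary proof of Svensson's main theorem
\cite[Theorem~1.1]{Sve13}. We state it without the UGC and with short cycles in
the soundness case of FVS.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge2$ and a constant $\epsilon>0$. In each of the following
problems it is NP-hard to tell the two cases apart.
\begin{description}
\item[FVS:] The input is a loopless directed graph with vertex set $V$.
\begin{itemize}
\item \emph{(Completeness):} $V$ contains $k$ disjoint sets, each of size at
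least $\frac{1-\epsilon}{k}|V|$, any $k-1$ of which together induce an acyclic
graph.
\item \emph{(Soundness):} any $\epsilon|V|$ or more vertices contain a cycle of
length $k$. Hence no feedback vertex set has fewer than $(1-\epsilon)|V|$
vertices.
\end{itemize}
\item[DVD:] The input is a directed acyclic graph with vertex set $V$.
\begin{itemize}
\item \emph{(Completeness):} $V$ contains $k$ disjoint sets, each of size at
least $\frac{1-\epsilon}{k}|V|$, any $k-1$ of which together induce a graph
with no path of length $k$.
\item \emph{(Soundness):} any $\epsilon|V|$ or more vertices contain a path of
length at least $|V|^{1-\epsilon}$.
\end{itemize}
\end{description}
\end{theorem}

The only complexity result we use is the standard hardness of Label Cover.
Under Svensson's hypothesis even that can be dropped, because the same
reduction runs from Unique Games (Section~\ref{sec:ug}).

The idea is as follows. A vertex of our graph describes an election with $t$
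voters and $k$ candidates, whose scores depend on a labeling of the Label Cover
instance. Arcs approximately rotate the candidates. If there is a satisfying
labeling, it elects a winner in most vertices by a margin of order $t^{1/2}$,
and the winners give the $k$ sets. If all labelings are poor, then rotating the
candidates changes the distance to any given set by only $O(t^{1/3})$ on
average. This forces a cycle inside every large set. Section~\ref{sec:gadget}
builds this graph, and Section~\ref{sec:deletion} obtains both parts of the
theorem by taking layered copies of it.

The framework is that of the Vertex Cover paper~\cite{OAI-VC}. It contains the
placement of a constraint on each pair of positions, the random tables, the
distance defined by consistent partial labelings, and the plan of applying the
Poincar\'e inequality to a distance function and decoding labels from its
gradient. The central step there freezes all but a small batch of positions. An
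orthogonal decomposition and a resampling estimate then show that enough
variance survives when each position sees only its own data. We avoid this step
by conditioning on \emph{all but} a small batch, which barely changes the
function at any point (Lemma~\ref{lem:conc}). We also decode a single label per
position, so no lists are needed. The cyclic shift and the use of layers come
from~\cite{Sve13}. No result of either paper is assumed.

For completeness, Section~\ref{sec:deadline} recalls Svensson's reduction from
DVD to the Deadline problem, which gives his second theorem.

\begin{theorem}\label{thm:deadline}
The Deadline problem is NP-hard to approximate within any constant factor.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\Z_k$ for the integers modulo $k$.

\subsection{The Poincar\'e Inequality}

\begin{lemma}\label{lem:poincare}
If $g:[0,1)^n\to\mathbb{R}$ is Lipschitz, then
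$\Var(g)\le\E\|\nabla g\|_2^2$ under the uniform distribution.
\end{lemma}

\begin{proof}
For $n=1$, Cauchy--Schwarz gives $(g(x)-g(y))^2\le\int_0^1(g')^2$ for all
$x,y$. For $n>1$, let $\bar g$ be the average of $g$ over the last coordinate.
Then $\Var(g)=\E(g-\bar g)^2+\Var(\bar g)$. The first term is at most
$\E(\partial_ng)^2$ by the case $n=1$. The second is at most
$\sum_{i<n}\E(\partial_i\bar g)^2\le\sum_{i<n}\E(\partial_ig)^2$ by induction
and Jensen's inequality.
\end{proof}

\subsection{Label Cover}

A Label Cover instance $\cL$ has disjoint sets of variables $U$ and $W$, a
nonempty multiset $E$ of edges between them, and a map $\pi_e:[R]\to[R]$ for
each edge $e$. A labeling $\rho:U\cup W\to[R]$ \emph{satisfies} $e=(u,w)$ if
$\pi_e(\rho(u))=\rho(w)$. The largest fraction of edges satisfied by one
labeling is $\OPT(\cL)$. A partial labeling is \emph{consistent} if it
satisfies every edge whose two endpoints it labels.

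\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
For every $\gamma>0$ there is an $R$ such that, on instances with label set
$[R]$, it is NP-hard to distinguish $\OPT(\cL)=1$ from $\OPT(\cL)\le\gamma$.
\end{theorem}

\section{One Graph for Both Vertex Deletion Problems}\label{sec:gadget}

Both parts of Theorem~\ref{thm:main} will follow from this statement.

\begin{theorem}\label{thm:core}
Fix an integer $k\ge2$ and a constant $\delta>0$. Given a directed graph $H$
with vertex set $X$, possibly with loops, it is NP-hard to tell the following
cases apart.
\begin{itemize}
\item \emph{(Completeness):} there are disjoint sets $X_c\subseteq X$ for
$c\in\Z_k$, each of size at least $\frac{1-\delta}{k}|X|$, such that an arc
from $X_c$ to $X_{c'}$ exists only if $c'=c+1$.
\item \emph{(Soundness):} every $A\subseteq X$ with $|A|\ge\delta|X|$ contains
a closed walk $y_0\to\dots\to y_{k-1}\to y_0$.
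\end{itemize}
\end{theorem}

We may assume that $1/\delta$ is an integer. For an integer $r\ge2$, put
\[
t=r^3\qquad\text{and}\qquad D=6kr/\delta .
\]
Let $Z_t$ be a sum of $t$ independent terms, each the difference of two
independent uniform numbers in $[0,1)$. As $r$ grows, $D/\sqrt t$ tends to $0$.
By the central limit theorem we can therefore fix $r$, depending only on $k$
and $\delta$, so that
\begin{equation}\label{eq:clt}
k^2\Pr\bigl[|Z_t|\le2D+1\bigr]\le\delta/2 .
\end{equation}
We reduce from Theorem~\ref{thm:lc} with $\gamma=1/r^2$.

\subsection{Reduction}

There are $t$ \emph{positions}, numbered $1,\dots,t$.
\begin{itemize}
\item A \emph{seed} $\be=(e_{ij})_{1\le i<j\le t}$ chooses an edge of $\cL$ for
each pair of positions. Position $i$ receives the endpoint of $e_{ij}$ in $U$,
and position $j$ receives its endpoint in $W$.
\item The \emph{question} $q_j$ lists the $t-1$ variables that position $j$
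receives, in the order of the other positions. An \emph{answer} gives a label
to each entry of the list, so it is an element of $\Lambda=[R]^{t-1}$.
\item A \emph{point} $x=(\be,\xi_1,\dots,\xi_t)$ consists of a seed and one
\emph{table} $\xi_j:\Lambda\times\Z_k\to[0,1)$ for each position. The
\emph{view} of position $j$ is $x_j=(q_j,\xi_j)$. For $S\subseteq[t]$ we write
$x_S=(x_j)_{j\in S}$.
\end{itemize}
In a \emph{random point}, all edges $e_{ij}$ and all table entries are
independent and uniform.

For a consistent partial labeling $\rho$ and $c\in\Z_k$, define the
\emph{score}
\[
s_{\rho,c}(x)=\sum_{j=1}^t\xi_j\bigl(\rho(q_j),c\bigr),
\]
where the $j$th term is omitted unless $\rho$ labels every entry of $q_j$.
Define the pseudometric
\[
d(x,y)=\max_{\rho,c}\,\bigl|s_{\rho,c}(x)-s_{\rho,c}(y)\bigr| .
\]
Each term of a score lies in $[0,1)$ and depends on a single view, so
\begin{equation}\label{eq:hamming}
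d(x,y)\le\bigl|\{j:x_j\ne y_j\}\bigr| .
\end{equation}
The \emph{shift} $\sigma$ keeps the seed and replaces each $\xi_j(a,c)$ by
$\xi_j(a,c-1)$. Then $s_{\rho,c+1}(\sigma x)=s_{\rho,c}(x)$, so $\sigma$
preserves $d$. Also $\sigma^k$ is the identity.

The graph $H$ is now easy to describe.
\begin{itemize}
\item Its vertex set $X$ consists of the points whose table entries are all
multiples of $1/t$.
\item It has an arc $x\to y$ whenever $d(\sigma x,y)\le D$.
\end{itemize}
Rounding the table entries of a point down to multiples of $1/t$ lowers each
score by at most $1$. It turns a random point into a uniformly random vertex
with the same seed.

There are $|E|^{\binom t2}t^{tk|\Lambda|}$ vertices. To compute $d(x,y)$, it
suffices to try the consistent partial labelings of the at most $2t^2$
variables in the questions of $x$ and $y$. As $t$, $k$ and $R$ are constants,
$H$ can be built in polynomial time.

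\subsection{Completeness}\label{sec:complete}

Let $\rho$ satisfy every edge, and write $s_c=s_{\rho,c}$. Define the disjoint
sets
\[
X_c=\{x\in X:\ s_c(x)>s_{c'}(x)+2D\text{ for all }c'\ne c\}.
\]
They have equal sizes because $\sigma X_c=X_{c+1}$. Suppose that $x\in X_c$ and
$x\to y$. Then $\sigma x\in X_{c+1}$, and each score of $y$ is within $D$ of
the corresponding score of $\sigma x$. So $s_{c+1}(y)$ is the largest score of
$y$, and $y$ can belong to no set other than $X_{c+1}$.

A vertex outside all the sets has $|s_c-s_{c'}|\le2D$ for some $c\ne c'$. For a
random point with any fixed seed, $s_c-s_{c'}$ is distributed as $Z_t$, and
rounding changes it by at most $1$. By~\eqref{eq:clt}, at most a $\delta/2$
fraction of the vertices lie outside the sets, as required.

\subsection{Soundness}\label{sec:sound}

Assume that $\OPT(\cL)\le1/r^2$. The main step shows that the distance to a set
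is nearly determined by the seed.

\begin{lemma}\label{lem:conc}
Let $A\subseteq X$ be nonempty and let $f(x)=\min_{y\in A}d(x,y)$. There is a
function $\mu$ of the seed such that a uniformly random vertex $x$, with seed
$\be$, satisfies $\E|f(x)-\mu(\be)|\le3r$.
\end{lemma}

\begin{proof}
The formula for $f$ makes sense at all points, and
$|f(x)-f(y)|\le d(x,y)$. Until the last paragraph, $x$ is a random point with
continuous tables.

For a fixed seed, $f$ is a piecewise linear function of the tables. Let
$\nabla_jf$ be its gradient with respect to $\xi_j$, taken to be $0$ on the
null set where $f$ is not differentiable. Changing every entry of $\xi_j$ by at
most $h$ changes every score, and hence $f$, by at most $h$. Therefore
$\|\nabla_jf\|_1\le1$.

For $S\subseteq[t]$ let $g_S=\E[f\mid x_S]$. Explicitly, $g_S$ averages $f$
over the tables outside $S$ and over the seeds that give the positions in $S$
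their current questions. This averaging does not depend on the tables in $S$,
so we may differentiate under it. For $j\in S$ we get, almost everywhere,
\[
\nabla_jg_S=\E[\nabla_jf\mid x_S]\qquad\text{and hence}\qquad
\|\nabla_jg_S\|_1\le1 .
\]

\begin{claim}\label{claim:key}
If $T\subseteq[t]$ has size $t-r$, then
$\sum_{j\notin T}\E\|\nabla_jg_{T\cup\{j\}}\|_\infty\le2$.
\end{claim}

\begin{proof}
For $j\notin T$, let $(a_j,c_j)\in\Lambda\times\Z_k$ be the first coordinate at
which $\E[\nabla_jf\mid x_T,x_j]$ is largest in absolute value. Let $z_j$ be
the unit vector of this coordinate, with the sign of that entry. Both $a_j$ and
$z_j$ are functions of $x_T$ and $x_j$ alone, so
\begin{equation}\label{eq:tower}
\E\|\nabla_jg_{T\cup\{j\}}\|_\infty
=\E\bigl\langle z_j,\E[\nabla_jf\mid x_T,x_j]\bigr\rangle
=\E\langle z_j,\nabla_jf\rangle .
\end{equation}
Say that positions $i<j$ outside $T$ \emph{agree} if $e_{ij}$ is satisfied by
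the labels that the answers $a_i$ and $a_j$ give to the entries received from
$e_{ij}$. Let $N$ be the number of agreeing pairs.

Fix a point $x$ at which $f$ is differentiable. For small $h>0$, add $hz_j$ to
$\xi_j$ for all $j\notin T$ at once. A score $s_{\rho,c}$ changes by at most
$hb$, where $b$ counts the positions $j\notin T$ with $\rho(q_j)=a_j$. Since
$\rho$ is consistent, any two of these positions agree. Thus
$b\le1+\binom b2\le1+N$. So $f$ changes by at most $h(1+N)$, and letting
$h\to0$ gives
\begin{equation}\label{eq:direction}
\sum_{j\notin T}\langle z_j,\nabla_jf\rangle\le1+N .
\end{equation}

Now take positions $i<j$ outside $T$. Fix all tables and all edges of the seed
except $e_{ij}=(u,w)$. This fixes $x_T$. The view $x_i$, and with it $a_i$, now
depends only on $u$. Likewise $a_j$ depends only on $w$. The labels that these
answers give to $u$ and $w$ therefore form a labeling of $\cL$, and $i$ and $j$
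agree exactly when it satisfies the uniformly random edge $e_{ij}$. This has
probability at most $1/r^2$. Hence $\E N\le\binom r2/r^2\le1$, and the claim
follows from~\eqref{eq:tower} and~\eqref{eq:direction}.
\end{proof}

Pick $T$ of size $t-r$ and then $j\notin T$ uniformly at random, and put
$S=T\cup\{j\}$. By the claim, the average of $\E\|\nabla_jg_S\|_\infty$ is at
most $2/r$. Given $S$, the position $j$ is uniform in $S$. So some set $S$ of
size $t-r+1$ satisfies
\[
\sum_{j\in S}\E\|\nabla_jg_S\|_\infty\le\frac{2t}{r}=2r^2 .
\]
Fix this $S$ and let $\mu(\be)=\E[g_S\mid\be]$. Apply
Lemma~\ref{lem:poincare} to $g_S$ for each seed. Since
$\|v\|_2^2\le\|v\|_1\|v\|_\infty$ for every vector $v$, we obtain
\[
\E(g_S-\mu)^2\le\sum_{j\in S}\E\|\nabla_jg_S\|_2^2
\le\sum_{j\in S}\E\|\nabla_jg_S\|_\infty\le2r^2 .
\]

Finally, $g_S(x)$ is an average of $f$ over points that differ from $x$ in at
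most $r-1$ views. By~\eqref{eq:hamming}, $|f-g_S|\le r-1$ at every point.
Rounding $x$ to a vertex changes $f$ by at most $1$. The expectation in the
lemma is thus at most $1+(r-1)+\sqrt2\,r\le3r$.
\end{proof}

Now let $|A|\ge\delta|X|$ and let $f$ be as in the lemma. The shift permutes
the vertices with a given seed. So for a uniformly random vertex $x$ and each
$c\in\Z_k$, the lemma and the triangle inequality give
$\E|f(\sigma^cx)-f(x)|\le6r$. Since $f$ vanishes on $A$, some $x\in A$ has
\[
\sum_{c\in\Z_k}f(\sigma^cx)\le6kr/\delta=D .
\]
Let $y_c$ be a vertex of $A$ nearest to $\sigma^cx$. For every $c\in\Z_k$,
\[
d(\sigma y_c,y_{c+1})
\le d(\sigma y_c,\sigma^{c+1}x)+d(\sigma^{c+1}x,y_{c+1})
=f(\sigma^cx)+f(\sigma^{c+1}x)\le D .
\]
So $y_0\to\dots\to y_{k-1}\to y_0$ is a closed walk in $A$. This proves
Theorem~\ref{thm:core}.

\subsection{Starting from Unique Games}\label{sec:ug}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the UGC
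can take the place of Theorem~\ref{thm:lc}. The conjecture says that, for all
$\zeta,\gamma>0$ and a suitable $R$, it is NP-hard to distinguish
$\OPT\ge1-\zeta$ from $\OPT\le\gamma$ on regular instances whose maps $\pi_e$
are permutations. We use a standard preprocessing step, in the spirit of Khot
and Regev~\cite{KR08}.

Put $m=2r^2$, $\gamma=1/(2r^4)$ and $\zeta=\delta/(2mt^2)$. Replace each
$u\in U$ by one new variable for every $m$-tuple of edges at $u$, and attach
copies of those $m$ edges to it. Build $H$ from the new instance.

Suppose that the original instance has $\OPT\le\gamma$, and fix a labeling
$\rho$ of $W$. Say that $e=(u,w)$ \emph{suggests} the label
$\pi_e^{-1}(\rho(w))$. Two independent random edges at a random $u$ suggest the
same label with probability at most $\gamma$, since one of them can be used to
label $u$. At a new variable, the number of satisfied edges is at most one plus
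the number of pairs of its edges with equal suggestions. So the new instance
has $\OPT\le1/m+m\gamma/2=1/r^2$, and Section~\ref{sec:sound} applies.

Suppose instead that $\rho$ satisfies a $1-\zeta$ fraction of the original
edges. Keep $\rho$ on $W$, and copy it to those new variables all of whose
edges it satisfies. This partial labeling is consistent, and it labels all
questions fully for all but a $t^2m\zeta=\delta/2$ fraction of the seeds.
Section~\ref{sec:complete} applies to it, with these seeds adding at most
$\delta/2$ to the fraction of vertices outside the sets $X_c$.

\section{Hardness of the Vertex Deletion Problems}\label{sec:deletion}

We now prove Theorem~\ref{thm:main}. We may assume that $1/\epsilon$ is an
integer and at least $2$. Take $H$ from Theorem~\ref{thm:core} with
$\delta=\epsilon/2$, and put
\[
n=|X|,\qquad L=(2kn/\epsilon)^{1/\epsilon},\qquad V=X\times[L].
\]
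We define two graphs on $V$, both of polynomial size. For every arc $x\to y$ of
$H$,
\begin{itemize}
\item the FVS instance has the arcs $(x,i)\to(y,j)$ for all $i\ne j$;
\item the DVD instance has the arcs $(x,i)\to(y,j)$ for all $i<j$.
\end{itemize}
The first graph is loopless and the second is acyclic.

Completeness is the same for both. The sets $V_c=X_c\times[L]$ have the
required size, and arcs among them lead only from $V_c$ to $V_{c+1}$. Within
the union of $k-1$ of these sets, every walk therefore has at most $k-1$
vertices. So that union contains no cycle and no path of length $k$.

For soundness, let $H$ be as in the soundness case of Theorem~\ref{thm:core},
and fix $B\subseteq V$ with $|B|\ge\epsilon nL$.

\subsection{Feedback Vertex Set}

Let $A$ be the set of $x\in X$ with at least $k$ copies $(x,i)$ in $B$. Then
$|B|\le|A|L+kn$, so $|A|\ge(\epsilon-k/L)n\ge\delta n$. Hence $A$ contains a
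closed walk $y_0\to\dots\to y_{k-1}\to y_0$. Greedily choose distinct
$i_0,\dots,i_{k-1}$ with $(y_c,i_c)\in B$ for all $c$. These $k$ vertices form
a cycle in $B$.

\subsection{DAG Vertex Deletion}

Let $p$ be the length of a longest path in $B$. For $y\in X$ and $i\in[L+1]$,
let $h(y,i)$ be the greatest length of a path in $B$ that ends at some $(x,j)$
with $x\to y$ in $H$ and $j<i$. Put $h(y,i)=0$ if there is no such path. For
$i\in[L]$ define
\[
A_i=\{x\in X:\ (x,i)\in B\text{ and }h(x,i)=h(x,i+1)\}.
\]
As $h(x,\cdot)$ is nondecreasing with values in $\{0,\dots,p\}$, each $x$ fails
the second condition for at most $p$ values of $i$. Thus
$|B|\le\sum_i|A_i|+pn$.

Suppose that $x\to y$ with $x,y\in A_i$. Appending $(x,i)$ to the possibly
empty path that defines $h(x,i)$ shows that
\[
h(y,i)=h(y,i+1)\ge h(x,i)+1 .
\]
So $A_i$ contains no closed walk, and $|A_i|<\delta n$. It follows that
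$\epsilon nL\le\delta nL+pn$, and therefore
\[
p\ge\epsilon L/2=knL^{1-\epsilon}\ge|V|^{1-\epsilon}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Discrete Time-Cost Tradeoff Problem}\label{sec:deadline}

An instance of the Deadline problem has a partially ordered set of activities
and a deadline. Each activity offers finitely many durations, each with a cost.
We must choose durations of least total cost so that the total duration of
every chain is within the deadline. The following is Svensson's
reduction~\cite{Sve13}, written with integer durations.

\begin{proof}[Proof of Theorem~\ref{thm:deadline}]
Take a DVD instance with vertices $1,\dots,n$ in topological order. For each
vertex $i$, create activities $l_i\prec m_i\prec r_i$. Activity $m_i$ takes
time $k$ for free, or time $0$ at cost $1$. Activities $l_i$ and $r_i$ are free
and take time $2ki$ and $2k(n-i)$. For each arc $(i,j)$, insert between $m_i$
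and $m_j$ a free activity of duration $2k(j-i)-k+1$. The deadline is
$2kn+2k-2$.

Maximal chains correspond to paths in the graph. If a path has length $p$ and
we pay for $b$ of its vertices, its chain takes time $2kn+k-1+p-kb$. So the
deadline is met exactly when every path satisfies $p\le kb+k-1$. An unpaid path
of length $k$ violates this. If there is no such path, then every path
satisfies $p\le b+(b+1)(k-1)=kb+k-1$. Hence the two instances have the same
solutions at the same costs.

For the DVD instances of Section~\ref{sec:deletion}, the optimum is at most
$(1/k+\epsilon)|V|$ in the completeness case. It is at least $(1-\epsilon)|V|$
in the soundness case, since $|V|^{1-\epsilon}\ge k$. Taking $k$ large and
$\epsilon$ small makes the ratio exceed any given constant.
\end{proof}

\end{document}
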